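# Every matroid polytope of rank 4 is a configuration of points and pseudocircles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyata represented uniform matroid polytopes of rank 4 by points and closed curves on the 2-sphere, controlling the intersections only of curves that share two of the points. We show that every matroid polytope of rank 4, uniform or not, has a representation in which any two curves are disjoint or cross exactly twice. The representation is unique up to a homeomorphism and isotopies of the individual curves. We deduce that the uniform rank 4 matroid polytopes on $n$ elements are connected by mutations, with diameter $\Theta(n^4)$. In every rank at least 5, the direct analogue of even Miyata's weaker representation fails.

## 1. Introduction

An oriented matroid on $E$ is a *matroid polytope* if, for each $e\in E$, the sign vector that is $0$ at $e$ and $+$ elsewhere is a covector. By orthogonality, in the ranks considered here this is equivalent to:

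$$\text{every circuit has at least two positive and two negative elements.}\tag{1}$$

Let $P=(p_e)_{e\in E}$ be distinct *marked points* on $S^2$. Let $\Gamma$ be a set of at least two Jordan curves. Suppose that every curve contains at least three marked points, and that any three marked points lie on exactly one curve. Following Miyata [M], we call $(P,\Gamma)$ a *strong configuration* (of points and pseudocircles) if any two curves meet at most twice, where a touching point counts twice. It is *$m$-weak* if this is required only of curves sharing at least $m$ marked points.

Labelling the sides of a curve $+$ and $-$ gives a sign vector on $E$. The configuration *represents* $M$ if these sign vectors are exactly the cocircuits of $M$.

### Previous results

Goodman and Pollack [GP] represented acyclic oriented matroids of rank 3 by points and pseudolines. Miyata [M, Theorem 4.1] proved that every **uniform** matroid polytope of rank 4 has a **2-weak** representation. He also proved the converse in general position, and observed that realizable matroid polytopes of rank 4 have strong representations. He left the non-uniform case open and asked:

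- whether strong, or even 1-weak, representations always exist (Problem 6.1);
- whether there is an analogue in higher rank (Problem 6.3);
- whether uniform matroid polytopes of rank 4 are connected by mutations through matroid polytopes (Problem 6.4).

I know of no later progress on these questions.

A *mutation* of a uniform oriented matroid changes the sign of its chirotope on exactly one basis. Mutation connectivity is known in rank 3 [R, KM], for realizable oriented matroids [RS], and up to reorientation for at most nine elements [KM]. The Cordovil–Las Vergnas conjecture asserted it in general. Gu and Knauer [GK] recently disproved that conjecture in every rank at least 7.

### New results

**Theorem A.** For an oriented matroid $M$, not necessarily uniform, the following are equivalent.

1. $M$ is a matroid polytope of rank 4.
2. $M$ has a strong representation in which any two curves are disjoint or cross in exactly two points.
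3. $M$ has a 2-weak representation.

Moreover, any two strong representations of $M$ agree up to a homeomorphism of the sphere and isotopies of the individual curves that fix the marked points.

**Theorem B.** Let $n\ge5$. Any two uniform matroid polytopes of rank 4 on $\{1,\dots,n\}$ are joined by fewer than $n^4$ mutations through matroid polytopes. Some pairs require $(\frac12-o(1))\binom n4$ mutations.

**Theorem C.** For every $r\ge5$, some uniform matroid polytope of rank $r$ on $r+4$ elements has no weak representation by points and pseudospheres in $S^{r-2}$.

Theorems A and B settle Problems 6.1 and 6.4. Problem 6.3 leaves the definition of a representation open. The definition in Theorem C, given in Section 7, is the direct generalization of Miyata's 2-weak notion.

To prove Theorem A, we cut the boundary sphere of $M$ by the zero sets of piecewise linear functions. A planarity argument shows that any two such curves can be drawn with at most two crossings. Hyperbolic geodesics then achieve this for all pairs at once. We do not use the theorems of [M].

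## 2. Standard facts

We use the following facts from [B]. Write $\operatorname{sep}(X,Y)=\{e:X_e=-Y_e\ne0\}$.

**(F1) Galleries** [B, §4.2]. Topes $T,T'$ of a loopless oriented matroid are joined by topes $T=T_0,\dots,T_m=T'$ such that the sets $D_i=\operatorname{sep}(T_{i-1},T_i)$ are parallel classes partitioning $\operatorname{sep}(T,T')$. Setting $T_i$ to zero on $D_i$ gives a covector.

**(F2) The boundary sphere** [B, §§4.3, 9.1]. The *faces* of a matroid polytope are the zero sets of its nonnegative covectors. In rank 4, the nonempty proper faces are the vertex sets of the cells of a regular cell decomposition $\Sigma$ of $S^2$.

**(F3) Polygons** [LV; B, Chapter 9]. In a simple acyclic oriented matroid of rank 3, the restriction to the extreme points is the oriented matroid of a convex polygon, in the cyclic order given by the face lattice. A covector with a positive entry is positive at some extreme point.

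**(F4) Local criteria** [B, Theorems 3.6.1, 3.6.2, 7.1.8].

- A signing of the cocircuits of a matroid defines an oriented matroid if elimination holds for modular pairs.
- An alternating sign map that is nonzero on all $r$-sets is a chirotope if it satisfies the three-term Grassmann–Plücker conditions.
- An antisymmetric assignment of signs to the cocircuits defines a single-element extension if it does so on every rank 2 contraction.

By (1), any three elements of a matroid polytope are independent. In rank 4, distinct hyperplanes therefore share at most two elements. Fact (F3) applies to the restriction to any facet. It also applies to $M/v$, whose extreme points are the neighbours of $v$ in $\Sigma$, in their cyclic order.

A *marked arc* is a simple arc that joins two distinct marked points and contains no other. Isotopies always fix $P$. Give $S^2\setminus P$ a complete hyperbolic metric of finite area. We use the following facts [FM, §1.2.7 and Lemma 2.9].

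**(H1)** Each marked arc is isotopic to a unique geodesic arc. A finite family of pairwise non-isotopic marked arcs with disjoint interiors is carried to its geodesic representatives by one ambient isotopy.

**(H2)** Distinct geodesic arcs meet transversally. They have no more common interior points than any two arcs isotopic to them.

## 3. Sections of the boundary sphere

In this section and the next, $M$ is a matroid polytope of rank 4, and the marked points are the vertices of $\Sigma$.

Call $z\in\mathbb R^E$ *admissible* if $\operatorname{sign}z$ is a covector. Call a vector or sign vector *mixed* if it has both positive and negative entries.

**Lemma 1.** Let $X,Y$ be nonzero covectors, and let $y\in\{0,\pm1\}^E$ have sign vector $Y$. There is $x\in\mathbb R^E$ with sign vector $X$ such that every linear combination $sx+ty$ is admissible. If $st\neq0$, the zero set of $sx+ty$ has rank at most $\operatorname{rk}(X^0\cap Y^0)+1$.

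*Proof.* Apply (F1) to the topes $X\circ Y$ and $Y\circ X$ of $M/(X^0\cap Y^0)$. This partitions $\operatorname{sep}(X,Y)$ into classes $D_1,\dots,D_m$. Put $x_e=iX_e$ for $e\in D_i$. Define $x$ on the disjoint set $\operatorname{sep}(X,-Y)$ in the same way, with $-Y$ in place of $Y$. Elsewhere put $x_e=X_e$.

Let $t>0$. Outside $\operatorname{sep}(X,Y)$, the signs of $x+ty$ are those of $X\circ Y$. On $D_i$ we have $x_e+ty_e=(i-t)X_e$. So $\operatorname{sign}(x+ty)$ is either some $T_i$, or some $T_i$ set to zero on $D_i$. Both are covectors with zero sets of the stated rank. The case $t<0$ is symmetric, and scaling gives the rest. ∎

Triangulate $\Sigma$ by coning each facet $F$ from a new interior vertex $o_F$. For $z\in\mathbb R^E$, let $h_z:\Sigma\to\mathbb R$ be affine on each triangle, with

$$h_z(p_e)=z_e,\qquad h_z(o_F)=\frac1{|F|}\sum_{e\in F}z_e .$$

The map $z\mapsto h_z$ is linear. Put $C(z)=h_z^{-1}(0)$. A *chord* of a closed disc is an arc in the disc that meets the boundary exactly in its two ends.

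**Lemma 2.** Let $z\ne0$ be admissible, with sign vector $Z$.

(a) If $Z$ is not mixed, then $C(z)$ is the closed cell of the face $Z^0$, which may be empty.

(b) Let $F$ be a facet with $Z|_F\ne0$. If $Z|_F$ is mixed, then $C(z)$ meets the cell $F$ in a chord, and $h_z|_{\partial F}$ changes sign at both ends of the chord. Otherwise $C(z)$ meets this cell in an edge, a vertex, or not at all.

(c) If $Z$ is mixed, then $C(z)$ is a Jordan curve with sides $\{h_z>0\}$ and $\{h_z<0\}$.

*Proof.* Part (a) is immediate from the definition of $h_z$.

(b) By (F3), $Z|_F$ is the sign pattern of an affine function on the vertices of a convex polygon. This settles the non-mixed case. In the mixed case it shows that $h_z$ has exactly two zeros on $\partial F$, and changes sign at both.

If $h_z(o_F)=0$, the zero set in the cell consists of the two radii to these zeros. Otherwise suppose that $h_z(o_F)>0$. A radius then contains exactly one zero if it ends on the closed boundary arc where $h_z\le0$, and contains none otherwise. These zeros form a chord.

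(c) Since $Z$ is mixed, it vanishes on no facet. We claim that, on the link of any vertex of the triangulation where $h_z=0$, the function $h_z$ has exactly two zeros and changes sign at both.

If $h_z(o_F)=0$, then $Z|_F$ is mixed and (b) gives the claim.

If $z_v=0$, let $w_1,\dots,w_k$ be the neighbours of $v$ in $\Sigma$, in cyclic order. By (F3) for $M/v$, their signs form one nonempty positive block and one nonempty negative block, with at most one zero at each transition. The link of $p_v$ consists of the paths $w_i\,o_{F_i}\,w_{i+1}$, where $F_i$ is the facet with consecutive vertices $w_i,v,w_{i+1}$.

If $w_i$ and $w_{i+1}$ have opposite signs, this path contains exactly one zero, whatever the value at $o_{F_i}$. Otherwise we may suppose that both signs are nonnegative. Since $z_v=0$, convexity of the polygon gives $Z|_{F_i}\ge0$. Hence $h_z(o_{F_i})>0$, and the path has no interior zero. This proves the claim.

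In particular, $h_z$ vanishes on no triangle, and $C(z)$ is a finite graph in which every point has degree two. So it is a disjoint union of $m$ Jordan curves, and its complement has $m+1$ components. It remains to show that $\{h_z>0\}$ is connected, since the same then holds for $\{h_z<0\}$.

Every point of $\{h_z>0\}$ is joined within this set to a marked point. So it suffices to show that $Z^+$ induces a connected subgraph of $\Sigma$. Lemma 1, applied to $Z$ and the all-positive tope, gives $x$ with sign vector $Z$ such that every $x-t\mathbf 1$ is admissible. If $x_v<\max x$, then $x-x_v\mathbf 1$ gives a covector of $M/v$ with a positive entry. By (F3), some neighbour $w$ of $v$ has $x_w>x_v$. Thus every vertex of $Z^+$ has an increasing path to the set of maximizers of $x$. That set is a face, so it is connected. ∎

The next lemma is the main step. Its use of planarity is in the spirit of van der Holst's work on the Colin de Verdière invariant [H].

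**Lemma 3.** Let $x,y$ be linearly independent, and suppose that every nonzero vector in their span is admissible and mixed. Then $C(x)$ and $C(y)$ have exactly two common points, and cross at both.

*Proof.* Put $g_\theta=\cos\theta\,h_x+\sin\theta\,h_y$. Every $g_\theta$ vanishes on $K=C(x)\cap C(y)$. Suppose that $K$ contains three distinct points $q_1,q_2,q_3$.

A *$\theta$-tripod* consists of three polygonal arcs from a common centre to $q_1,q_2,q_3$, otherwise disjoint, on which $g_\theta>0$ except at the $q_i$. One exists by Lemma 2(c). Fix an orientation of the sphere. The *rotation* of a tripod is $+$ or $-$ according to the cyclic order of its three legs at the centre.

A $\theta$-tripod and a $(\theta+\pi)$-tripod meet only in the $q_i$. Together they form three internally disjoint paths between their centres, so their rotations are opposite. Consequently all $\theta$-tripods have the same rotation $\rho(\theta)$, and

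$$\rho(\theta+\pi)=-\rho(\theta).$$

Now subdivide the legs of a $\theta$-tripod into finitely many segments, each inside a triangle. For $\theta'$ near $\theta$, the function $g_{\theta'}$ is positive at all endpoints of these segments except the $q_i$, where it is zero. So the same tripod is a $\theta'$-tripod. Hence $\rho$ is locally constant, which is a contradiction. Therefore $|K|\le2$.

Let $f=(h_x,h_y)$, and consider $f/|f|:\Sigma\setminus K\to S^1$. Its image is closed, because the image under $f$ of each triangle generates a closed cone. Its image is also open. Indeed, every point of $\Sigma\setminus K$ is a zero of some $g_\theta$, and by Lemma 2(c) this $g_\theta$ takes both signs in every connected neighbourhood of the point.

So $f/|f|$ is onto, and $h_y$ takes both signs on the Jordan curve $C(x)$. This forces $|K|=2$, with the two arcs of $C(x)\setminus K$ on opposite sides of $C(y)$. ∎

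We now define the *models* of a cocircuit $X$. If $X$ is mixed, they are the curves $C(x)$ with $\operatorname{sign}x=X$. Otherwise $X^0$ is a facet, and the only model is its boundary. In both cases a model is a Jordan curve with sign vectors $\pm X$.

For mixed $X$, a model consists of the points of $X^0$, the edges with both ends in $X^0$, and one chord in each facet on which $X$ is mixed. The vertices or open edges in which these chords end depend only on $X$. Hence **all models of $X$ are isotopic**, by an isotopy preserving each cell.

**Lemma 4.** Any cocircuits $X\ne\pm Y$ have models with the following properties.

(i) If $|X^0\cap Y^0|\le1$, the models have at most two common points.

(ii) If $X^0\cap Y^0=\{e,f\}$, then either they meet only at $p_e,p_f$ and cross there, or their intersection is one marked arc from $p_e$ to $p_f$.

*Proof.* Suppose first that one of the zero sets, say $X^0$, is a facet. By Lemma 2(a,b), a model of $Y$ meets the boundary of this facet in two crossing points, in an edge, in a vertex, or not at all. This gives (i) and (ii).

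Now suppose that both cocircuits are mixed, and take $x,y$ from Lemma 1. If every nonzero vector in their span is mixed, apply Lemma 3.

Otherwise some $z=sx+ty$ with $st\ne0$ is nonnegative. Its zero set is a face $F\supseteq X^0\cap Y^0$. The set $K=C(x)\cap C(y)$ equals $C(x)\cap C(z)$, which is the intersection of $C(x)$ with the closed cell $F$.

In case (i), $F$ has rank at most 2 by Lemma 1, so it is at most an edge. The set $K$ cannot be a whole edge, since both ends would then lie in $X^0\cap Y^0$. So $|K|\le1$.

In case (ii), $F$ is the edge $ef$ or a facet containing $e$ and $f$. By Lemma 2(b), $K$ is an edge or a chord with ends $p_e,p_f$. ∎

## 4. Drawing all curves at once

**Proposition 5.** $M$ has a strong representation $(\gamma_H)$, indexed by its hyperplanes, with the following properties.

(G) Every unmarked intersection point is a crossing of exactly two curves.

(T) If $\{a,b\}$ is an edge of a facet $F$, then $\gamma_F$ contains a marked arc from $p_a$ to $p_b$ whose interior meets no other curve through $p_a$.

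*Proof.* A model for a hyperplane $H$ consists of $|H|\ge3$ marked arcs. They have distinct pairs of ends, so they are pairwise non-isotopic. Replace each by its geodesic representative. By (H1), this gives a Jordan curve $\gamma_H^*$ with the same sign vectors. It does not depend on the model chosen. We may therefore use different models for different pairs $H,H'$.

If $|H\cap H'|\le1$, then $\gamma_H^*$ and $\gamma_{H'}^*$ share no marked arc. By Lemma 4(i) and (H2), they have at most two common points.

If $H\cap H'=\{e,f\}$, then by Lemma 4(ii) and (H2) there are two possibilities. Either the curves intersect exactly in one geodesic arc from $p_e$ to $p_f$, or they meet only at $p_e,p_f$. In the second case, the arcs of the two models are pairwise non-isotopic and the models cross. By (H1), the curves $\gamma_H^*$ and $\gamma_{H'}^*$ cross too.

It remains to separate shared arcs. Suppose that a geodesic arc $\alpha$ from $p_e$ to $p_f$ lies on exactly the curves $\alpha\cup\beta_1,\dots,\alpha\cup\beta_m$. The paths $\alpha,\beta_1,\dots,\beta_m$ have disjoint interiors. Number them so that they leave $p_e$ in this cyclic order. Replace $\alpha$ by close parallel copies with the same ends, numbered so that the cyclic order at $p_e$ is

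$$\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_m.$$

Any two of the curves $\alpha_i\cup\beta_i$ now meet only at $p_e,p_f$, and cross there.

Do this for every shared arc. Each copy crosses other arcs just as the original did, so the intersection pattern of every other pair of curves is unchanged. Any two curves now have at most two common points. Two Jordan curves cross an even number of times, so two common points, one of which is a crossing, are both crossings. The configuration is therefore strong. A small perturbation away from $P$ gives (G).

For (T), a model through $p_a$ either contains the edge $ab$ or misses its interior. By (H2), none of its geodesic arcs crosses the geodesic representative of this edge. Separating the shared arcs preserves this. ∎

**Proof of Theorem A, 1 ⇒ 2.** In Proposition 5, two curves can touch only at a marked point $p_e$, and then they have no other common point.

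Take a small closed disc around $p_e$ that meets only the curves through $p_e$, each in two radii. Identify it with $\{\zeta\in\mathbb C:|\zeta|\ge1\}\cup\{\infty\}$, with $p_e=\infty$. Each curve through $p_e$ meets the unit circle in two points. Choose the identification so that the straight lines through these pairs of points are in general position. Inside the disc, replace each curve by the part of its line with $|\zeta|\ge1$.

If two curves crossed at $p_e$, their points alternate on the unit circle. Their lines then meet in $|\zeta|<1$, so the curves gain no intersection. If two curves touched at $p_e$, they now cross at $p_e$ and at exactly one further point. Doing this at every marked point proves statement 2. ∎

The implication 2 ⇒ 3 is trivial.

## 5. The converse and uniqueness

Part (a) below is the implication 3 ⇒ 1. It extends [M, Proposition 3.3] to configurations that are not in general position.

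**Proposition 6.** Let $(P,\Gamma)$ be a 2-weak configuration.

(a) It represents a matroid polytope $N$ of rank 4.

(b) Let $q\in S^2\setminus P$. Assign to each cocircuit the sign of the side of its curve that contains $q$, or $0$ if $q$ is on the curve. This defines a single-element extension $N_q$ of $N$, and $N_q$ is a matroid polytope.

*Proof.* Every triple of marked points lies on exactly one curve. So the sets of marked points on the curves are the hyperplanes of a paving matroid of rank 4. Its rank 2 flats are the pairs $\{e,f\}$.

The curves through $p_e$ and $p_f$ cross pairwise at these points and are otherwise disjoint. The two halves of each curve are therefore opposite in the cyclic order at $p_e$. By the Schoenflies theorem, a homeomorphism takes these curves to great circles through the poles. Project the other marked points, and $q$, to the equatorial plane. The sign vectors vanishing on $e,f$ are then the cocircuits of a planar vector configuration, and the signs assigned by $q$ come from one more vector. By (F4), $N$ is an oriented matroid and $N_q$ is an extension of it.

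To check (1), fix a basis $B=\{b_1,\dots,b_4\}$ of $N$. Let $\gamma_i$ be the curve through $B\setminus b_i$, with $b_i$ on its positive side. Consider the open arc of $\gamma_1$ between $b_3$ and $b_4$ that avoids $b_2$.

- The curve $\gamma_2$ crosses $\gamma_1$ at $b_3$ and $b_4$. So the arc is on the side of $\gamma_2$ opposite to $b_2$, which is the negative side.
- The curve $\gamma_3$ meets $\gamma_1$ only at $b_2$ and $b_4$. So the arc is on the same side of $\gamma_3$ as $b_3$, which is the positive side. The same holds for $\gamma_4$.

By symmetry, every point of the four curves outside $B$ has signs $(0,+,+,-)$ with respect to them, in some order. Every complementary region borders one of these arcs. Hence every point of the sphere outside $B$ has at least two positive signs and at least one negative sign.

For an element $g\notin B$ of $N_q$, these four signs are the entries on $B$ of the fundamental circuit of $g$, normalized to be negative at $g$. This circuit therefore has at least two elements of each sign. Every circuit of $N_q$ is a fundamental circuit for some basis of $N$. So (1) holds for $N_q$ and for $N$. ∎

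**Proof of uniqueness in Theorem A.** Take any strong representation of $M$, and straighten each curve to a geodesic curve $\gamma_H^*$ using (H1). By (H2), two straightened curves either have at most two common points or intersect in exactly one marked arc.

For a facet $F$, the side of $\gamma_F^*$ without marked points is the interior of a convex ideal polygon $\Delta_F$. Suppose that the curve $\gamma^*$ of another cocircuit $Y$ enters this interior. It does so in a geodesic chord, whose ends do not lie on a common edge of $\Delta_F$. These ends must then be the only points of $\gamma^*\cap\partial\Delta_F$. The rest of $\gamma^*$ contains a marked point outside $F$, so it lies outside $\Delta_F$. Thus the two curves cross. Both open arcs of $\partial\Delta_F$ between the ends contain marked points, so $Y|_F$ is mixed.

In particular, no facet curve enters the interior of $\Delta_F$. So the polygons have disjoint interiors, and their edges do not cross.

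Let $\{a,b\}=F\cap G$ be an edge of $\Sigma$. The original curves of $F$ and $G$ cross at $p_a,p_b$. Their empty sides intersect in a lens whose closure contains no other marked point. The two arcs bounding this lens are isotopic, so $\Delta_F$ and $\Delta_G$ share an edge from $p_a$ to $p_b$. This accounts for all $|F|$ edges of $\Delta_F$.

Mapping each cell $F$ to $\Delta_F$ therefore gives a continuous injection $\Sigma\to S^2$. It is a homeomorphism by invariance of domain. Under this identification, the facet curves are models.

For mixed $Y$, the curve $\gamma^*$ consists of points of $Y^0$, edges with both ends in $Y^0$, and at most one chord in each facet on which $Y$ is mixed. Each chord separates the positive from the negative vertices of its facet, so it ends in the same vertices or open edges as the chord of a model. A cell-preserving isotopy therefore moves $\gamma^*$ into a model of $Y$. Since both are Jordan curves, they then coincide.

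Thus every strong representation agrees with the system of models, up to a homeomorphism and isotopies of the curves. This completes the proof of Theorem A. ∎

## 6. Mutations

The extension in the next lemma is the lexicographic extension $[a^+,b^+,c^-,d^+]$ of Las Vergnas [B, §7.2].

**Lemma 7.** Let $M$ be a uniform matroid polytope of rank 4 on $n$ elements, with chirotope $\chi$. Let $\{a,b,c\}$ be a facet, and let $d,e$ be two further elements. Then at most $3\binom{n-1}3$ mutations through matroid polytopes, all at bases containing $e$, lead to a chirotope $\chi'$ with the following property. For distinct $i,j,k\ne e$, the sign $\chi'(i,j,k,e)$ is the first nonzero term of

$$\chi(i,j,k,a),\quad \chi(i,j,k,b),\quad -\chi(i,j,k,c),\quad \chi(i,j,k,d).\tag{2}$$

Both $\{a,b,c\}$ and $\{a,b,e\}$ are facets of $\chi'$.

*Proof.* Take the representation from Proposition 5. Delete $p_e$ and all curves through it. The remaining $\binom{n-1}3$ curves represent $N=M\setminus e$.

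By Proposition 6, every point $q$ off these curves defines a uniform matroid polytope $N_q$, whose new element we call $e$. We have $N_{p_e}=M$. Moving $q$ across the single curve $\gamma_{ijk}$ is a mutation at $\{i,j,k,e\}$.

Draw a small circle around $p_a$. Move $q$ from $p_e$ along the deleted curve $\gamma_{abe}$, avoiding $p_b$, until it reaches this circle. Then move it along the circle to a point just beside the marked arc $p_ap_b$ of $\gamma_{abc}$, on the side containing $p_d$. By (G), the path crosses one curve at a time.

A curve not through $p_a$ is crossed at most twice on the first part of the path, and not at all on the second. A curve through $p_a$ is crossed at most once on the first part and at most twice on the second. This gives the bound.

The final position of $q$ relative to a curve $\gamma_H$ is as follows.

- If $a\notin H$, it is on the side of $p_a$.
- If $a\in H$ and $b\notin H$, it is on the side of $p_b$, by (T).
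- If $a,b\in H$ and $c\notin H$, it is on the side opposite to $p_c$, because $\gamma_H$ crosses $\gamma_{abc}$ at $p_a,p_b$.
- If $H=\{a,b,c\}$, it is on the side of $p_d$.

This proves (2).

Finally, let $s$ be the common value of $\chi(a,b,c,g)$ for $g\notin\{a,b,c\}$. Formula (2) gives $\chi'(a,b,g,e)=s$ for all $g\notin\{a,b,e\}$, including $g=c$. So both triples are facets. ∎

**Proof of Theorem B.** Lemma 7 lets us replace any element of a facet by any element outside it. After at most three applications, $\{1,2,3\}$ is a facet.

Now apply the lemma with $(a,b,c,d)=(1,2,3,4)$ and $e=5,6,\dots,n$ in turn. After the step for $e$, formula (2) determines the restriction to $\{1,\dots,e\}$ from the restriction to $\{1,\dots,e-1\}$. Later steps do not change this restriction. Since there is only one oriented matroid of rank 4 on four elements, the final oriented matroid does not depend on the initial one.

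We used the lemma at most $n-1$ times. Any two uniform matroid polytopes are therefore at distance at most

$$2(n-1)\cdot3\binom{n-1}{3}=(n-1)^2(n-2)(n-3)<n^4.$$

For the lower bound, put $m=\lfloor n/2\rfloor$. Take the alternating chirotopes for the orders $1,\dots,n$ and $m+1,\dots,n,1,\dots,m$. Both come from cyclic polytopes. They differ exactly on the 4-sets having an odd number of elements in $\{1,\dots,m\}$, and these form a fraction $\frac12+o(1)$ of all 4-sets. So, whichever global signs are chosen, at least $(\frac12-o(1))\binom n4$ signs must change. ∎

Miyata [M, Theorem 5.2] showed that a uniform matroid polytope of rank 4 has a simplicial tope, or equivalently a mutation. Proposition 6 gives more.

**Corollary 8.** In a uniform matroid polytope of rank 4 with at least five elements, every element lies in at least two bases whose mutation yields a matroid polytope.

*Proof.* Delete the curves through $p_e$, and consider the region containing $p_e$. If only one curve bordered this region, the region would be a whole side of that curve. This is impossible, since every remaining curve is crossed by another. So the point can leave the region across two different curves. ∎

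By contrast, a general uniform oriented matroid of rank 4 can have an element that lies in no mutation [RG].

## 7. Failure in higher rank

Let $M$ be a uniform matroid polytope of rank $r\ge4$. A *weak representation* of $M$ consists of distinct points $p_e\in S^{r-2}$ and, for each $F\subseteq E$ with $2\le|F|\le r-1$, a subspace $S_F\subset S^{r-2}$ homeomorphic to $S^{|F|-2}$. We require the following.

**(S1)** $p_e\in S_F$ if and only if $e\in F$.

**(S2)** For each cocircuit $X$, the points of $X^+$ lie on one side of $S_{X^0}$, and the points of $X^-$ lie on the other.

**(S3)** If $|H|=r-1$, $|F|\ge3$ and $|F\setminus H|=1$, then $S_F\cap S_H=S_{F\cap H}$, and the two components of $S_F\setminus S_{F\cap H}$ lie on opposite sides of $S_H$.

For $r=4$ this is exactly a 2-weak representation. Every realizable $M$ has a weak representation: take a strictly convex body with all the vertices on its boundary, and intersect that boundary with the affine hulls of the sets $F$.

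The obstruction we use is a cycle of the kind found in the non-Euclidean oriented matroids of Edmonds, Fukuda and Mandel [B, §§10.4–10.5]. We obtain it by a Vámos-type perturbation.

Fix distinct elements $o,a,b$. Let $I$ be the arc of the circle $S_{\{o,a,b\}}$ that runs from $p_a$ to $p_b$ and avoids $p_o$. If a hyperplane $H$ separates $a$ from $b$, let $t(H)$ be the first point of $I$ on $S_H$.

**Lemma 9.** Let $L$ be an ordered $(r-2)$-set containing $o$, and let $a,b,x,y$ be distinct elements outside $L$. Write $[gh]=\chi(L,g,h)$. Suppose that $L\cup x$ and $L\cup y$ both separate $a$ from $b$, and that

$$[ab]\,[ax]\,[ay]\,[xy]=+.\tag{3}$$

Then $t(L\cup x)$ strictly precedes $t(L\cup y)$ on $I$.

*Proof.* Label the sides of $S_{L\cup g}$ so that $p_h$ lies on side $[gh]$. Put $w=t(L\cup y)$.

By (S3), the circle $S_{\{o,a,b\}}$ meets $S_{L\cup a}$ only in $p_o$ and $p_a$. So $w$ lies on side $[ab]$ of $S_{L\cup a}$. In particular, $w\notin S_L$.

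Put $\varepsilon=+$ if $w$ and $p_y$ lie in the same component of $S_{L\cup y}\setminus S_L$, and put $\varepsilon=-$ otherwise. By (S3), $w$ lies on side $\varepsilon[ay]$ of $S_{L\cup a}$ and on side $\varepsilon[xy]$ of $S_{L\cup x}$. Hence $\varepsilon=[ab][ay]$, and (3) gives

$$\varepsilon[xy]=[ax]=-[xa].$$

So $S_{L\cup x}$ separates $w$ from $p_a$, and $I$ meets it before reaching $w$. ∎

**Proof of Theorem C.**

*Step 1: a realizable configuration.* Take four lines through the origin of $\mathbb R^3$, no three coplanar. Label their intersections with the unit sphere by the pairs

$$\{1,1'\},\quad\{2,2'\},\quad\{3,3'\},\quad\{a,b\}.$$

Move these eight points $q_g$ slightly and generically along their lines. They remain in convex position. The only coplanar quadruples are now the six unions of two pairs.

Let $A$ be a set of $r-4\ge1$ new elements. In $\mathbb R^4\times\mathbb R^A$, represent each of the eight points by $(1,q_g,w_g)$, and each element of $A$ by its unit vector. When all $w_g=0$, this is an iterated pyramid, and hence a matroid polytope. It remains a matroid polytope for small generic $w_g$.

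An $r$-set containing at least five of the eight points is then a basis. Indeed, four of those points are affinely independent, so its determinant is a nonzero polynomial in the $w_g$. Thus the only non-bases are the six sets formed by $A$ and two pairs. Any two of them share at most $r-2$ elements.

*Step 2: perturbation.* Give these six sets arbitrary nonzero signs, and keep all other signs. We claim that the result $\chi$ is the chirotope of a uniform matroid polytope.

In a three-term Grassmann–Plücker relation, $r$-sets in different terms share $r-1$ elements. So at most one term originally vanished. Each relation therefore already had a positive and a negative term, and these are unchanged. By (F4), $\chi$ is a chirotope.

Likewise, every $(r+1)$-set contained an original basis. Its new circuit therefore retains all nonzero signs of its original circuit. So (1) still holds.

*Step 3: a cycle.* For $i\in\{1,2,3\}$, put $j=i+1$ and $k=i+2$ modulo 3, and define

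$$G_i=A\cup\{i,i',j\},\qquad H_i=A\cup\{i,j,j'\}.$$

Each of these six hyperplanes separates $a$ from $b$, because the corresponding plane in $\mathbb R^3$ passes through the origin and does not contain the fourth line. Fix $o\in A$, and consider condition (3) for the following pairs.

- For $(G_i,H_i)$, take $L=A\cup\{i,j\}$, $x=i'$ and $y=j'$. The only freely chosen factor in (3) is $[xy]$, the sign of $A\cup\{i,i',j,j'\}$.
- For $(H_i,G_j)$, take $L=A\cup\{j,j'\}$, $x=i$ and $y=k$. The only freely chosen factor is $[ab]$, the sign of $A\cup\{j,j',a,b\}$.

The six conditions involve six different free signs, so we can choose the signs to satisfy all of them. In a weak representation of the resulting matroid polytope, Lemma 9 would give

$$t(G_1)<t(H_1)<t(G_2)<t(H_2)<t(G_3)<t(H_3)<t(G_1).$$

This is impossible. ∎
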